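\documentclass{amsart}

\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem 1.1}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\swspace}{Weber-Seifert dodecahedral space}
\newcommand{\s}[2]{s(#1|#2)}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[The Weber-Seifert space is non-Haken: a proof by hand]
    {The Weber-Seifert dodecahedral space \\ is non-Haken: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burton, Rubinstein and Tillmann answered a question of Thurston by showing,
with a large normal surface computation, that the Weber-Seifert dodecahedral
space is non-Haken. We give a short proof that needs neither a computer nor
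normal surfaces. Three identities in the fundamental group, together with a
maximum principle for translation lengths, show that every action of this
group on a tree has a fixed point.
\end{abstract}

\maketitle

\section{Introduction} \label{s-intro}

\subsection{Motivation}

The {\swspace} \cite{weber33} is among the oldest and most symmetric of the
closed hyperbolic 3--manifolds. Thurston's question of whether it is Haken
was recorded in 1980 \cite{birman80}. Four years later the algorithm of Jaco
and Oertel \cite{jaco84} reduced the question to a finite calculation, but
one that long remained too large to carry out.

The answer was found by Burton, Rubinstein and Tillmann \cite{brt12}. They
enumerate the 1751 vertex normal surfaces of a triangulation with 23
tetrahedra, discard all but 16 of them, mostly by a machine search for
compressing discs, and exclude the rest by a refinement of the Jaco-Oertel
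theorem. A later algorithm of Burton and Tillmann \cite{bt19} performs the
verification automatically, in under 75 minutes. These are the only earlier
proofs that we know of, and neither can be checked without a computer. The
purpose of this paper is to give a proof that can.

\begin{theorem}[Burton-Rubinstein-Tillmann] \label{t-sw}
The {\swspace} is non-Haken.
\end{theorem}

An injective surface would give an action of the fundamental group on a tree
with no fixed point. We rule out such an action in three stages:
\begin{itemize}
    \item We describe the group by twenty elements, one for each vertex of
    the dodecahedron, in such a way that the relations have the symmetry of
    $S_5$.

    \item We single out 27 translation lengths. Three short identities
    between words, applied where a sum of two of these lengths is largest,
    force all 27 to be equal.

    \item If the common length is positive, then the axes of five face
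    pairings overlap in a pattern that cannot occur in a tree. If it is
    zero, then there is a fixed point.
\end{itemize}

\subsection{Definitions and key results}

As in \cite{brt12}, a closed irreducible 3--manifold $M$ is \emph{Haken} if
it contains an embedded closed connected surface $S$, not a sphere or a
projective plane, for which $\pi_1(S)\to\pi_1(M)$ is injective. The
\emph{\swspace} $W$ is obtained from a regular dodecahedron by gluing each
face to the opposite one after three tenths of a turn, always with the same
handedness.

All trees are simplicial, and groups act on them by automorphisms without
inverting edges. An \emph{arrangement} $abcde$ is a list of the five
\emph{letters} $1,2,3,4,5$ in some order. It is \emph{even} or \emph{odd}
according to its sign as a permutation. The substance of the paper is the
following statement, which we prove in Section~\ref{s-lengths}.

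\begin{theorem} \label{t-fixed}
Let a group act on a tree. Suppose that it contains elements $p_{ab}$, one
for each ordered pair of distinct letters, such that
\begin{equation} \label{e-rel}
    p_{dc}\,p_{ab}^{-1} = p_{ed}\,p_{bc}^{-1}
    \qquad\text{for every even arrangement } abcde.
\end{equation}
Then the elements $p_{dc}\,p_{ab}^{-1}$, with $abcde$ even, have a common
fixed vertex.
\end{theorem}

In Section~\ref{s-sw} we show that the face pairings of $W$ have this form.
Thus $\pi_1(W)$ has Serre's property FA, and Theorem~\ref{t-sw} follows.

The tools, collected in Section~\ref{s-trees}, are classical. The passage
from surfaces to trees and the use of Helly's property belong to Bass-Serre
theory \cite{serre80}, and the formulae for the translation length of a
product are those of Culler and Morgan \cite{cm87} and Alperin and Bass
\cite{ab87}. Roberts, Shareshian and Stein \cite{rss03} also argue directly
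from a presentation to restrict the actions of 3--manifold groups on
tree-like spaces, in their case to exclude foliations. Mednykh
\cite{mednykh87} showed that the isometry group of $W$ is $S_5$, and Lin and
Lipnowski \cite{ll20} exploited this to prove that $W$ is an $L$--space. We
use neither result, but Mednykh's theorem is what suggested
Lemma~\ref{l-dual}.

\section{Actions on trees} \label{s-trees}

This section contains the general facts that we need. None of them is
particular to $W$.

\subsection{Translation lengths}

Let a group act on a tree. The \emph{translation length} $\ell(g)$ of an
element $g$ is the minimum of $d(v,gv)$ over all vertices $v$. It is
unchanged by conjugation and inversion. The vertices that attain the minimum
span a subtree $C_g$. If $\ell(g)=0$ then $C_g$ is the fixed set of $g$.
Otherwise $C_g$ is the unique line along which $g$ translates, called the
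\emph{axis} of $g$, and we orient it in the direction of translation. We also
use \emph{Helly's property}: finitely many subtrees that meet pairwise have a
common vertex. For these facts see \cite[I.6.4--6.5]{serre80}.

The next lemma is standard \cite{ab87,cm87}, and we recall its proof.

\begin{lemma} \label{l-product}
Let $g$ and $h$ be elements of a group acting on a tree.
\begin{enumerate}[(i)]
    \item If $C_g$ and $C_h$ are disjoint, then
    $\ell(gh)=\ell(g)+\ell(h)+2\,d(C_g,C_h)$.
    \item If $C_g$ and $C_h$ meet, then $\ell(gh)\le\ell(g)+\ell(h)$.
    \item If $\ell(g),\ell(h)>0$, then $\ell(gh)<\ell(g)+\ell(h)$ if and
    only if the two axes share an edge which they traverse in opposite
    directions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $[u,v]$ be a shortest path from $C_g$ to $C_h$, so that $u=v$ if these
subtrees meet. The path
\[ \gamma=[g^{-1}u,u]\cup[u,v]\cup[v,hv]\cup[hv,hu] \]
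has length $\ell(g)+\ell(h)+2d(u,v)$, and $hg$ takes its first vertex to its
last. Since $\ell(gh)=\ell(hg)$, this gives (ii). If the bi-infinite path
formed by the translates $(hg)^n\gamma$ never backtracks, then it is the axis
of $hg$, and $\ell(gh)$ equals the length of $\gamma$.

If $u\ne v$ there is no backtracking, because the first edge of $[u,v]$ is
not in $C_g$, and so is not fixed by $g$, and likewise for the last edge and
$h$. This gives (i).

It remains to prove (iii) when $u=v$. Backtracking then occurs exactly when
$[u,g^{-1}u]$ and $[u,hu]$ begin with the same edge, or $[u,h^{-1}u]$ and
$[u,gu]$ do. Since $C_g\cap C_h$ is connected and contains $u$, this happens
exactly when the axes traverse some edge in opposite directions. In that case
one of $d(g^{-1}u,hu)$ and $d(h^{-1}u,gu)$ is less than $\ell(g)+\ell(h)$,
and each of these is an upper bound for $\ell(gh)$.
\end{proof}

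\begin{corollary} \label{c-rule}
Put $x=\ell(g)$, $y=\ell(h)$, $z=\ell(gh^{-1})$ and $w=\ell(gh)$. Then
\[ w\le\max(x+y,\,z). \]
Equality holds if $z>x+y$. It also holds if $z<x+y$ and $x,y>0$.
\end{corollary}

\begin{proof}
If $C_g$ and $C_h$ are disjoint then $w=z>x+y$, and if they meet then
$w,z\le x+y$. This proves the first two claims. If $z<x+y$ and $x,y>0$, then
Lemma~\ref{l-product}(iii), applied to $g$ and $h^{-1}$, shows that the axes
of $g$ and $h$ traverse some edge in the same direction. Their intersection
is connected, so they traverse no edge in opposite directions. Hence $w=x+y$.
\end{proof}

\subsection{Five axes}

\begin{lemma} \label{l-five}
In a group acting on a tree, there are no elements $h_i$, $i\in\Z/5$, of
positive translation length such that, for all $i$,
\[ \ell(h_ih_{i+1})<\ell(h_i)+\ell(h_{i+1})
   \quad\text{and}\quad
   \ell(h_ih_{i+2}^{-1})<\ell(h_i)+\ell(h_{i+2}). \]
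\end{lemma}

\begin{proof}
Suppose there are, and let $L_i$ be the axis of $h_i$. By
Lemma~\ref{l-product}(iii), the lines $L_i$ and $L_{i+1}$ traverse some edge
in opposite directions, whereas $L_i$ and $L_{i+2}$ traverse some edge in the
same direction. By Helly's property, all five lines pass through a vertex
$v$. As $L_i\cap L_{i+2}$ is connected, these two lines either enter $v$
along the same edge or leave $v$ along the same edge.

The five pairs $\{i,i+2\}$ form a cycle of odd length, so the same
alternative holds for two consecutive pairs $\{i-2,i\}$ and $\{i,i+2\}$. Then
$L_{i+2}$ and $L_{i-2}=L_{i+3}$ traverse one edge in the same direction and
another in opposite directions. This is impossible, since their intersection
is connected.
\end{proof}

\subsection{From surfaces to trees}

\begin{lemma} \label{l-surface}
If a closed orientable 3--manifold $M$ is Haken, then $\pi_1(M)$ acts on a
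tree with no fixed vertex.
\end{lemma}

\begin{proof}
Let $S$ be a surface as in the definition. If $S$ is 1--sided, replace it by
the boundary of a regular neighbourhood. Then $S$ is 2--sided, orientable,
injective and of positive genus. If $S$ does not separate, then $\pi_1(M)$
maps onto $\Z$, and so acts on a line by translations with no fixed vertex.

Otherwise $S$ cuts $M$ into pieces $A$ and $B$, and
$\pi_1(M)=\pi_1(A)*_{\pi_1(S)}\pi_1(B)$. By Poincar\'e duality the kernel of
$H_1(S;\Q)\to H_1(A;\Q)$ has dimension equal to the genus of $S$. Therefore
the injection $\pi_1(S)\to\pi_1(A)$ is not an isomorphism, and the same holds
for $B$. An amalgam over a subgroup that is proper in both factors fixes no
vertex of its Bass-Serre tree \cite[I.4.1 and I.6.1]{serre80}.
\end{proof}

\section{Twenty-seven translation lengths} \label{s-lengths}

Throughout this section the elements $p_{ab}$ are as in
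Theorem~\ref{t-fixed}. We first derive a table of relations between
translation lengths, and then show that the table forces the lengths to be
equal.

\subsection{Notation and symmetry}

Shifting an arrangement cyclically or reversing it does not change its
parity. A \emph{pentagon} is an arrangement up to shifts and reversal. There
are six even pentagons and six odd ones. The group $A_5$ is transitive on
each set of six. In fact it is 2--transitive, because the 5--cycle that
rotates a pentagon permutes the other five of the same parity cyclically.

For even $abcde$, put
\[ g(abcde)=p_{dc}\,p_{ab}^{-1}. \]
Relation \eqref{e-rel} says that $g$ is unchanged by cyclic shifts. It also
gives $g(edcba)=p_{bc}\,p_{ed}^{-1}=g(abcde)^{-1}$, so up to inversion there
is one such element for each even pentagon. We often use \eqref{e-rel} in the
form
\begin{equation} \label{e-swap}
    p_{bc}^{-1}\,p_{ab}=p_{ed}^{-1}\,p_{dc} \qquad (abcde\text{ even}).
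\end{equation}

For ordered pairs $\alpha,\beta,\gamma$ of distinct letters, define the
\emph{brackets}
\[ [\alpha,\beta]=\ell(p_\alpha p_\beta^{-1}), \qquad
   \br{\alpha,\beta,\gamma}=
   \ell(p_\alpha p_\beta^{-1}p_\gamma p_\beta^{-1}). \]
Since $\ell$ is invariant under conjugation and inversion, we have
$[\alpha,\beta]=[\beta,\alpha]$ and
$\br{\alpha,\beta,\gamma}=\br{\gamma,\beta,\alpha}$. For the same reason, no
bracket changes if every $p_\alpha$ is replaced by its inverse.

\begin{lemma} \label{l-dual}
The elements $p_{ab}^{-1}$ satisfy the relation \eqref{e-rel} for every odd
arrangement. Consequently, an equation between brackets that follows from
\eqref{e-rel} for all even arrangements holds for all arrangements.
\end{lemma}

\begin{proof}
Let $abcde$ be odd. Then $abdce$ is even, and $g(abdce)=g(dceab)$ reads
$p_{cd}\,p_{ab}^{-1}=p_{ae}\,p_{dc}^{-1}$. Hence
$p_{dc}^{-1}p_{ab}=p_{ae}^{-1}p_{cd}$. This says that $p_{dc}^{-1}p_{ab}$ is
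unchanged when $abcde$ is shifted by two places. Repeating this, it is
unchanged by every shift, which is the first claim.

Thus for an odd permutation $\pi$ the family
$p'_{ab}=p_{\pi(a)\pi(b)}^{-1}$ again satisfies \eqref{e-rel}. Its brackets
are those of the original family with the letters permuted by $\pi$, and the
second claim follows.
\end{proof}

\begin{definition}
For any arrangement $abcde$, put
\[ \lambda(abcde)=[ab,dc], \qquad \s{ab}{de}=[ab,bc]. \]
The \emph{colour} of $\s{ab}{de}$ is the missing letter $c$.
\end{definition}

By the properties of $g$ and Lemma~\ref{l-dual}, the number $\lambda(abcde)$
depends only on the pentagon $abcde$. By \eqref{e-swap} and
Lemma~\ref{l-dual}, we have $\s{ab}{de}=\s{ed}{ba}$ for every arrangement.
The left side does not depend on the order of $d,e$, nor the right side on
the order of $a,b$. So $\s{ab}{de}$ depends only on the set
$\{\{a,b\},\{d,e\}\}$. We therefore have 12 lengths $\lambda$ and 15 lengths
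$s$, with three of the latter in each colour.

\subsection{Three identities}

Each row of Table~\ref{tab-blocks} lists a bracket
$w=\br{\alpha,\beta,\gamma}$ together with
\[ x=[\alpha,\beta],\qquad y=[\gamma,\beta],\qquad z=[\alpha,\gamma], \]
which are read directly from the definitions. Taking
$g=p_\alpha p_\beta^{-1}$ and $h=p_\gamma p_\beta^{-1}$, we see that
\emph{every row obeys Corollary~\ref{c-rule}}.

\begin{table}[ht]
\caption{Three blocks of lengths attached to an arrangement $abcde$}
\label{tab-blocks}
\renewcommand{\arraystretch}{1.2}
\[ \begin{array}{c|c|cc|c}
\text{Block} & w & x & y & z \\
\hline
           & \br{ab,bc,ca} & \s{ab}{de} & \s{bc}{de} & \s{ac}{de} \\
\text{I}   & \br{ad,dc,ca} & \s{ad}{be} & \s{cd}{be} & \s{ac}{be} \\
           & \br{ae,ec,ca} & \s{ae}{bd} & \s{ce}{bd} & \s{ac}{bd} \\
\hline
           & \br{ab,bc,cd} & \s{ab}{de} & \s{bc}{ae} & \lambda(abdce) \\
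\text{II}  & \br{ad,de,eb} & \s{ad}{bc} & \s{ac}{de} & \lambda(adbec) \\
           & \br{ba,ec,db} & \lambda(baced) & \lambda(dbcea) & \s{bd}{ce} \\
\hline
\text{III} & \br{ce,ab,bc} & \lambda(abecd) & \s{ab}{de} & \s{ad}{bc} \\
           & \br{bd,ce,dc} & \lambda(abdec) & \s{ab}{cd} & \s{ae}{bd}
\end{array} \]
\end{table}

\begin{lemma} \label{l-blocks}
For every arrangement $abcde$, the rows within each block of
Table~\ref{tab-blocks} have the same value of $w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-dual} it is enough to compute with $abcde$ even.

\emph{Block I.} Applying \eqref{e-swap} to the even arrangements $abcde$ and
$bcade$ gives
\[ p_{bc}^{-1}p_{ab}\cdot p_{bc}^{-1}p_{ca}
   = p_{ed}^{-1}p_{dc}\cdot p_{da}^{-1}p_{ed}. \]
Taking translation lengths, we obtain $\br{ab,bc,ca}=[dc,da]$. By
Lemma~\ref{l-dual} this holds for all arrangements. The right side is
unchanged when $b$ and $e$ are exchanged, so $\br{ab,bc,ca}=\br{ae,ec,ca}$.
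In other words, this bracket does not depend on the choice of
$b\notin\{a,c\}$.

\emph{Block II.} Put $k(abcde)=p_{ab}\,p_{bc}^{-1}p_{cd}\,p_{bc}^{-1}$.
Applying \eqref{e-swap} to $bcdea$ gives
$p_{bc}^{-1}p_{cd}=p_{ed}^{-1}p_{ae}$, and so
\[ k(abcde)=p_{ab}\,p_{ed}^{-1}\cdot p_{ae}\,p_{bc}^{-1}
   =g(edbac)\,g(bcead). \]
For the even arrangement $adebc$, the same formula reads
\[ k(adebc)=g(cbdae)\,g(decab)=g(bcead)^{-1}g(edbac)^{-1}=k(abcde)^{-1}. \]
Hence the first two rows agree. The third agrees with them because, after
cyclic shifts,
\[ k(abcde)=g(baced)\,g(dbcea)
   =p_{ec}\,p_{ba}^{-1}\cdot p_{ec}\,p_{db}^{-1}. \]

\emph{Block III.} Using first \eqref{e-swap} and then $g(abdec)=g(bdeca)$,
we find
\[ p_{ce}\,p_{ab}^{-1}p_{bc}\,p_{ab}^{-1}
   =p_{ce}\,p_{dc}^{-1}p_{ed}\,p_{ab}^{-1}
   =p_{ce}\,p_{dc}^{-1}p_{ce}\,p_{bd}^{-1}. \]
The first word has translation length $\br{ce,ab,bc}$, and the last has
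translation length $\br{bd,ce,dc}$.
\end{proof}

\subsection{The maximum principle}

A \emph{couple} consists either of two lengths $s$ of different colours, or
of the lengths $\lambda$ of two distinct pentagons of the same parity. Here
lengths are distinguished by their labels, not by their values.

\begin{lemma} \label{l-couples}
The couples are exactly the pairs $\{x,y\}$ that occur in the rows of blocks
I and II, as $abcde$ varies.
\end{lemma}

\begin{proof}
Take two colours $i\ne j$. A length of colour $i$ is determined by the letter
that it pairs with $j$, and a length of colour $j$ by the letter that it
pairs with $i$. The three couples for which these two letters agree are the
rows of block I, with $\{a,c\}=\{i,j\}$. The six for which they differ are
given by the first row of block II, with $(c,d)=(i,j)$. The second row of
block II is a relabelling of the first. In the third row, $baced$ and $dbcea$
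are distinct pentagons of the same parity as $abcde$, and every such pair
occurs by 2--transitivity.
\end{proof}

\begin{lemma} \label{l-equal}
The 27 lengths $\lambda$ and $s$ are all equal.
\end{lemma}

\begin{proof}
Let $m$ be the largest sum of a couple. Each length belongs to a couple, so
it lies between $0$ and $m$, and we may assume $m>0$. If a length equals $m$,
then every length coupled with it is zero. Corollary~\ref{c-rule} and
Lemma~\ref{l-blocks} also give the following principle.
\begin{itemize}
    \item[($*$)] Suppose that all entries $x,y,z$ in a copy of block I or II
    are less than $m$. If one row has $x+y=m$, then every row has $x+y=m$.
\end{itemize}
Indeed, the given row has $x,y>0$ and $z<x+y$, so $w=m$. Every other row then
satisfies $m\le\max(x+y,z)$ with $z<m$ and $x+y\le m$.

\medskip
\emph{Step 1: Every $s$ is less than $m$.}
Suppose that $\s{ac}{de}=m$. This length has colour $b$, so every $s$ of
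another colour is zero. In block I, the first row has $(x,y,z)=(0,0,m)$,
which gives $w=m$. The second row has $(x,y,z)=(0,0,0)$, which gives $w=0$.
This is a contradiction.

\medskip
Call two colours \emph{tight} if all nine couples with these colours have sum
$m$.

\medskip
\emph{Step 2: If a row of block I has $x+y=m$, then the colours of $x$ and
$y$ are tight.}
By Step 1 and ($*$), all three rows have $x+y=m$. The column $x$ contains the
three lengths of colour $c$, and the column $y$ the three of colour $a$. So
the nine sums have average $m$. None exceeds $m$, so all are equal to $m$.

\medskip
\emph{Step 3: Every $\lambda$ is less than $m$.}
Suppose not. Since the table holds for all arrangements, we may relabel so
that $\lambda(12345)=m$. Then $\lambda$ is zero on the other five even
pentagons.

Consider block III for an arrangement such that $abecd$ is the pentagon
$12345$. The pentagon $abdec$ is one of the other five, so the second row
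gives $w<m$ by Step 1. If $\s{ab}{de}$ were positive, the first row would
give $w=m+\s{ab}{de}$. So $\s{ab}{de}=0$. Letting $abecd$ run through the
shifts of $12345$, we obtain
\begin{equation} \label{e-zero}
    \s{12}{35}=\s{23}{14}=\s{34}{25}=\s{45}{13}=\s{15}{24}=0.
\end{equation}

Next consider block II with $abdce=12345$. The first row is
\[ (x,y,z)=\bigl(\s{12}{35},\,\s{15}{24},\,\lambda(12345)\bigr)=(0,0,m), \]
so $w=m$. The second row has $z=\lambda(13254)=0$, and therefore
$\s{13}{24}+\s{14}{35}=m$. Repeating this for the shifts of $12345$ shows
that, in the cyclic sequence
\[ \s{13}{24},\quad \s{14}{35},\quad \s{13}{25},\quad
   \s{24}{35},\quad \s{14}{25}, \]
any two consecutive terms have sum $m$. The cycle has odd length, so every
term is $m/2$. In particular $\s{13}{24}+\s{35}{24}=m$. This couple occurs in
block I, so by Step 2 the colours $5$ and $1$ are tight. But the couple
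$\s{23}{14}$, $\s{34}{25}$ has these colours, and its sum is zero by
\eqref{e-zero}. This is a contradiction.

\medskip
\emph{Step 4: Every length equals $m/2$.}
By Steps 1 and 3, principle ($*$) now applies to every copy of block II.
Suppose that some row of such a copy has $x+y=m$. Then all its rows do, so
\[ \s{ab}{de}+\s{bc}{ae}+\s{ad}{bc}+\s{ac}{de}=2m. \]
These four lengths have distinct colours, so any two have sum at most $m$. It
follows that each is $m/2$. In particular $\s{ab}{de}+\s{ac}{de}=m$. This
couple occurs in block I (for the arrangement $bacde$), so by Step 2 the
colours $c$ and $b$ are tight.

Some couple has sum $m$, and by Lemma~\ref{l-couples} it occurs in block I or
II. By Step 2 or the previous paragraph, some two colours are tight. Call
them $c$ and $d$. For every ordering $a,b,e$ of the remaining letters, the
first row of block II then has $x+y=m$. The previous paragraph shows that
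every length of colour $c$ is $m/2$, and that $c$ is tight with every other
colour. Hence every $s$ equals $m/2$.

By ($*$), the third row of every copy of block II now has $x+y=m$. So any two
of the six lengths $\lambda$ of a given parity have sum $m$, and every
$\lambda$ equals $m/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t-fixed}}

Let $t$ be the common length given by Lemma~\ref{l-equal}. Put
$h_0=g(12453)$, and obtain $h_i$ for $i\in\Z/5$ by adding $i$ to every letter
modulo $5$. Thus $h_1=g(23514)$ and $h_2=g(34125)$, and every $h_i$ has
translation length $t$. After cyclic shifts we find
\begin{align*}
    h_0h_1 &= g(53124)\,g(42351) = p_{21}\,p_{42}^{-1}, \\
    h_0h_2^{-1} &= g(12453)\,g(12534)^{-1} = p_{54}\,p_{35}^{-1}.
\end{align*}
These have translation lengths $\s{24}{35}$ and $\s{35}{12}$. Adding $i$ to
the letters gives $\ell(h_ih_{i+1})=\ell(h_ih_{i+2}^{-1})=t$ for all $i$. By
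Lemma~\ref{l-five}, we must have $t=0$.

So every $g(abcde)$ has a non-empty fixed set, which depends only on the
pentagon $abcde$. Since $\ell(h_0h_1)=0$, Lemma~\ref{l-product}(i) shows that
the fixed sets of $h_0$ and $h_1$ meet. The same computation is valid after
any even relabelling, so by 2--transitivity any two of the six fixed sets
meet. By Helly's property they have a common vertex. \qed

\section{The Weber-Seifert dodecahedral space} \label{s-sw}

It remains to find the elements $p_{ab}$ in $\pi_1(W)$. We do this by means
of the classical compound of five tetrahedra \cite[\S3.6]{coxeter73}.

The vertices of a regular dodecahedron $D$ can be partitioned into five
regular tetrahedra, which the rotation group of $D$ permutes as $A_5$. Each
tetrahedron, together with its antipodal image, spans a cube whose edges are
diagonals of faces of $D$. Number the tetrahedra $1,\ldots,5$, and give a
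vertex the label $ab$ if it lies in tetrahedron $a$ and its antipode lies in
tetrahedron $b$. Then $a\ne b$, and the antipode of $ab$ is $ba$. The labels
are equivariant under $A_5$, so each of the twenty ordered pairs occurs
exactly once.

\begin{lemma} \label{l-gluing}
For a suitable numbering of the tetrahedra, the faces of $D$ are the cycles
\[ F(abcde)=(ab,\ cd,\ ea,\ bc,\ de), \qquad abcde\text{ even}. \]
Up to a reflection of $D$, the gluing that defines $W$ takes the vertices of
$F(abcde)$ to those of the opposite face by
\begin{equation} \label{e-gluing}
    ab\mapsto dc,\quad cd\mapsto ae,\quad ea\mapsto cb,\quad
    bc\mapsto ed,\quad de\mapsto ba.
\end{equation}
\end{lemma}

\begin{proof}
The vertex $ab$ belongs to cubes $a$ and $b$. Adjacent vertices of $D$ are
too close to belong to a common cube, so their labels have no letter in
common.

Let $ab$ be a vertex of a face $F$, and let $\rho$ be a rotation of $F$
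through $2\pi/5$. Then $\rho$ acts on the letters as a 5--cycle. Since $ab$
and $\rho(ab)$ have no letter in common, $b\neq\rho^{\pm1}(a)$. Replacing
$\rho$ by its inverse if necessary, we have $b=\rho^3(a)$. Write the 5--cycle
$\rho^3$ as $(a\,b\,c\,d\,e)$. Then $\rho=(\rho^3)^2$, so the vertices of $F$
in cyclic order are $ab,cd,ea,bc,de$. Choose the numbering so that $abcde$ is
even. Applying $A_5$ then gives all the faces.

The antipodal map takes $F(abcde)$ to the opposite face $(ba,dc,ae,cb,ed)$,
by pushing it straight across $D$ and giving it half a turn. The map
\eqref{e-gluing} is the antipodal map followed by one fifth of a turn of this
opposite face. It is therefore a twist through
$\frac12-\frac15=\frac3{10}$ of a turn, in one sense or the other. The rule
\eqref{e-gluing} is invariant under $A_5$, so the handedness is the same for
all faces.
\end{proof}

\begin{maintheorem}
The {\swspace} is non-Haken.
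\end{maintheorem}

\begin{proof}
The manifold $W$ is closed and orientable, and the gluing identifies all
twenty vertices of $D$ to one point \cite{weber33}. Its universal cover is
tiled by copies of $D$, and we regard $D$ as one of the tiles. The deck group
$\pi_1(W)$ is generated by the face pairings of this tile, and acts freely
and transitively on the vertices of the tiling.

Fix a vertex $o$ of the tiling, and let $p_{ab}$ be the unique deck
transformation that takes $o$ to the vertex $ab$ of $D$. For even $abcde$,
the face pairing of $F(abcde)$ takes $ab$ to $dc$ and $bc$ to $ed$, by
Lemma~\ref{l-gluing}. Since the action is free, this face pairing is equal to
both $p_{dc}\,p_{ab}^{-1}$ and $p_{ed}\,p_{bc}^{-1}$. Thus \eqref{e-rel}
holds, and the elements $p_{dc}\,p_{ab}^{-1}$ generate $\pi_1(W)$.

By Theorem~\ref{t-fixed}, every action of $\pi_1(W)$ on a tree fixes a
vertex. By Lemma~\ref{l-surface}, $W$ is not Haken.
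\end{proof}

We close with two remarks on the method.

\begin{itemize}
    \item Corollary~\ref{c-rule} is the analogue for trees of the trace
    identity $\operatorname{tr}(gh)+\operatorname{tr}(gh^{-1})=
    \operatorname{tr}(g)\operatorname{tr}(h)$ in $\mathrm{SL}_2$, a point of
    view that goes back to Morgan and Shalen \cite{ms84}. Each block of
    Table~\ref{tab-blocks} expands a single word in several ways, and this is
    what allows a maximum to spread. The corollary gives only an inequality
    when $z=x+y$, and may do so when $x$ or $y$ is zero. Steps 1 and 3 in the
    proof of Lemma~\ref{l-equal} serve to exclude these cases at the maximum,
    and block III is needed only for Step 3.

    \item The algorithms of \cite{brt12,bt19} accept general triangulations
    as input. Our argument gives up this generality: it is short because the
    symmetry of $W$ reduces all the relations that we need to three
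    identities.
\end{itemize}

\end{document}
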